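\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\e}{\epsilon}
\def\theenumi{\roman{enumi}}

\begin{document}

\title{Whitney towers, pure braids and the Kontsevich integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schneiderman and Teichner proved that the order of a Whitney tower can be raised when its intersection tree vanishes, and that in the $4$--ball the intersection tree is the leading term of the tree part of the Kontsevich integral. We give short, independent proofs of both theorems. The first comes from letting pure braids on two and three strands act on Whitney arcs. The second comes from one recursion and one exact sequence in the complement of the tower. Neither proof splits the tower, performs a Whitney move, or uses gropes or claspers.
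\end{abstract}

\maketitle

\section{Introduction}

Casson's finger move \cite{Ca} creates two intersection points together with a Whitney disk that meets nothing else. Such disks are in unlimited supply, and their boundary arcs can be rerouted at will. We shall see that these two freedoms account for the obstruction theory of Whitney towers set up by Schneiderman and Teichner in \cite{ST2}.

Two theorems are proved in \cite{ST2}. The first says that a tower of order $n$ with vanishing intersection tree gives rise to a tower of order $n+1$. Its proof splits the tower, shifts intersection points by Whitney moves, and then iterates a transfer move going back to Yamasaki \cite{Y}. The iteration works only for simple trees, and two different geometric IHX constructions, from \cite{CST1} and \cite{S1}, are needed to reach that case. The later accounts \cite{CST2,S2} follow the same plan.

Here all of these steps are replaced by one construction, the action of a pure braid on the ends of Whitney arcs. The full twist on two strands reduces cancellation, for trees of any shape, to a few lines of algebra. The Borromean braid gives the IHX relation. Both cases have ancestors: the first is a form of the boundary crossing relation of \cite{ST1}, and the idea that Borromean Whitney arcs produce IHX is due to Conant, Schneiderman and Teichner \cite{CST1}. The main new observation is that the two-strand move, applied to auxiliary Whitney disks, makes the transfer move and simple trees unnecessary.

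The second theorem, which gives \cite{ST2} its title, identifies the intersection tree of a tower in $D^4$ with the leading term of the reduced Kontsevich integral. It is deduced there from the first, by way of gropes, grope duality, iterated Bing doubles and a theorem of Habegger and Masbaum \cite{HM}. Later proofs compute the longitudes of the link in a $4$--dimensional complement, using gropes \cite{CST3,ST3} or, in the work of Cha \cite{Ch}, the tower itself. For the translation into claspers see \cite{CST4}.

Our proof is closest to Cha's, whose setting is more general, and it owes its outline to \cite{CST3,Ch}. What it adds is economy. The tower is used exactly as given, a single recursion yields all longitudes, and a single Thom sequence yields the homology of the complement. No description of a neighborhood of the tower is needed, and the theorems of Stallings and Dwyer \cite{St,D} are replaced by the short lifting argument that underlies them.

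We assume the basic facts about Whitney disks, finger moves and boundary twists from \cite[Chapter 1]{FQ}. As in \cite{ST2}, the Kontsevich integral enters through \cite{HM}, which involves no Whitney towers.

\section{Statement of results}

Let $X$ be a connected oriented $4$--manifold with fundamental group $\pi$, and let $A_1,\dots,A_m$ be connected oriented properly immersed surfaces in $X$.

\subsection{Raising the order}
A Whitney tower $\cW$ of order $n$ on the $A_i$ has an intersection tree $\tau_n(\cW)$ in an abelian group $\cT_n(\pi,m)$. The definitions are recalled in Section~\ref{sec:towers}.

\begin{thm}[{\cite[Theorem 2]{ST2}}]\label{thm:raise}
Suppose that the $A_i$ are simply connected or that $X$ is. If $\tau_n(\cW)=0$, then after a regular homotopy rel boundary the $A_i$ admit a Whitney tower of order $n+1$.
\end{thm}

The regular homotopy constructed in Section~\ref{sec:raise} consists of finger moves only.

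\subsection{Milnor invariants and the Kontsevich integral}
Let $F$ be the free group on $x_1,\dots,x_m$. Subscripts on a group denote its lower central series, and $[x,y]=xyx^{-1}y^{-1}$. The groups $\sL_k=F_k/F_{k+1}$ form the free Lie ring.

Let $L\subset S^3$ be an oriented $m$--component link with group $\Gamma$. Its Milnor invariants of length at most $n+1$ vanish exactly when its longitudes lie in $\Gamma_{n+1}$. In that case the meridians give an isomorphism $F/F_{n+2}\cong\Gamma/\Gamma_{n+2}$, and the classes of the longitudes form an element $\mu_n(L)\in(\sL_{n+1})^m$, which collects the invariants of length $n+2$ \cite{M}.

Write $\cT_n(m)$ for $\cT_n(1,m)$. Choosing a leaf $v$ of an order $n$ tree $t$ as a root turns $t$ into a bracket $t_v\in\sL_{n+1}$. Define
\[
\eta=(\eta_1,\dots,\eta_m)\colon\cT_n(m)\to(\sL_{n+1})^m,\qquad
\eta_i(t)=\sum_{v\text{ labelled }i}t_v .
\]
Giving each root its label back and summing over $i$ returns $(n+2)t$, so $\eta$ is rationally injective.

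Let $K_n(L)\in\cT_n(m)\otimes\Q$ be the order $n$ term of $Z^t(L)-1$, where $Z^t$ is the tree part of the Kontsevich integral. Habegger and Masbaum \cite{HM} prove that if the longitudes lie in $\Gamma_{n+1}$, then the terms of lower order vanish and
\begin{equation}\label{eq:HM}
\eta(K_n(L))=\mu_n(L).
\end{equation}
They work with string links; for the passage to closures see \cite[Section 5]{MV}.

\begin{thm}[{\cite[Theorem 4]{ST2}}]\label{thm:K}
Let $\cW$ be a Whitney tower of order $n$ on immersed disks in $D^4$ with boundary $L$. Then
\[
K_n(L)=\tau_n(\cW)\in\cT_n(m)\otimes\Q .
\]
In particular, the right side depends only on the concordance class of $L$.
\end{thm}

Section~\ref{sec:K} proves the integral form $\mu_n(L)=\eta(\tau_n(\cW))$, first obtained in \cite{CST3}.

\begin{rem}[Conventions]
We frame $L$ by the normal bundles of the disks. This is the zero framing when $n\geq1$, since the self-intersections of each disk then cancel in pairs.

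Both $\tau_n$ and $K_n$ involve a rule for orienting trivalent vertices, and mirroring either rule multiplies that invariant by $(-1)^n$. Theorem~\ref{thm:raise} does not notice this. Theorem~\ref{thm:K} presupposes, here as in \cite{ST2}, that the two rules are matched, which can be tested on the Borromean rings. We fix the rule for $K_n$ by \eqref{eq:HM}. With loops multiplied from left to right, the matching rule for $\tau_n$ is the one given below, the mirror image of the one printed in \cite{ST2}.
\end{rem}

\section{Whitney towers and their trees}\label{sec:towers}

\subsection{Orders and types}
The \emph{surfaces} of a Whitney tower are the $A_i$ and the Whitney disks. Each $A_i$ has \emph{order} $|A_i|=0$. A transverse intersection point of surfaces $U$ and $V$ has order $|U|+|V|$, and a Whitney disk pairing two such points has order $|U|+|V|+1$. In a tower of order $n$ the points of order less than $n$ are paired by Whitney disks and the others are unpaired. The Whitney disks are immersed and framed, and their boundaries are disjointly embedded.

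Fix an orientation of every Whitney disk. We say that $W$ has \emph{type} $(U,V)$ if $\partial W$ leaves the positive intersection point along an arc in $U$, its \emph{first arc}, and returns along an arc in $V$. The oppositely oriented disk $-W$ has type $(V,U)$.

\subsection{Trees}
Trees are unitrivalent and cyclically oriented at their trivalent vertices, whose number is the \emph{order}. Rooted trees are identified with ordered bracketings of their leaf labels. Joining the roots of $I$ and $J$ gives an unrooted tree $\langle I,J\rangle=\langle J,I\rangle$, and
\begin{equation}\label{eq:reroot}
\langle (I,J),K\rangle=\langle I,(J,K)\rangle=\langle J,(K,I)\rangle .
\end{equation}

We keep track of $\pi$ in the universal cover of $X$. Under the hypothesis of Theorem~\ref{thm:raise} every surface lifts, and $\pi$ acts freely and transitively on its lifts. \emph{From now on the letters $S,U,V,W$ denote lifts of surfaces}, and types refer to these lifts. All modifications of towers take place in $X$.

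Let $\widehat\cT_n$ be generated by the order $n$ trees whose leaves are labelled by lifts of the $A_i$, modulo simultaneous translation of all labels by $\pi$ and the AS relation (reversing one vertex changes the sign). Then $\cT_n(\pi,m)$ is the quotient of $\widehat\cT_n$ by the IHX relators
\begin{equation}\label{eq:IHX}
\sum_{(i,j,k)}\langle((J_0,J_i),J_j),J_k\rangle
=\sum_{(i,j,k)}\langle J_0,(J_i,(J_j,J_k))\rangle ,
\end{equation}
where $J_0,\dots,J_3$ are rooted trees and $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$.

This is the group defined in \cite{ST2} by decorating edges. Indeed, decorations amount to elements $h_v\in\pi$ at the vertices, up to a common left factor, with $h_v^{-1}h_w$ on the edge from $v$ to $w$. The OR relation then holds automatically, the HOL relation forgets $h_v$ at trivalent vertices, and at a leaf $h_v$ selects a lift of $A_i$.

\subsection{The intersection tree}
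If $|U|=0$, let $t(U)$ be the rooted edge labelled $U$. If $W$ has type $(U,V)$, let $t(W)=(t(U),t(V))$. For each order $n$ point $p$ of $\cW$, with sign $\e_p$, choose a lift $\tilde p\in U_p\cap S_p$ and put $t_p=\langle t(U_p),t(S_p)\rangle$. Then
\[
\widehat\tau_n(\cW)=\sum_p\e_p\,t_p\in\widehat\cT_n ,
\]
and $\tau_n(\cW)$ is its image in $\cT_n(\pi,m)$.

\section{Proof of Theorem~\ref{thm:raise}}\label{sec:raise}

We refine $\widehat\tau_n$ to a count $\Lambda$ which remembers surfaces rather than trees, and whose vanishing gives the next layer of Whitney disks. Braids on three strands lead from $\tau_n=0$ to $\widehat\tau_n=0$, and braids on two strands lead from there to $\Lambda=0$.

\subsection{Pairing points and creating disks}
Let $P$ be the free abelian group on symbols $U\cdot S$ with $|U|+|S|=n$, where $U\cdot S=S\cdot U=gU\cdot gS$ for $g\in\pi$. We write $(-U)\cdot S$ for $-(U\cdot S)$, and set
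\[
\Lambda(\cW)=\sum_p\e_p\,U_p\cdot S_p\in P .
\]

\begin{lem}\label{lem:pair}
If $\Lambda(\cW)=0$, then $\cW$ extends to a tower of order $n+1$.
\end{lem}

\begin{proof}
The order $n$ points fall into pairs of opposite sign which have lifts in a common $U\cap S$. Join each pair by an arc in $U$ and an arc in $S$. Disjoint interior arcs and points do not separate a connected surface, so these arcs can be chosen in turn to miss, in $X$, all earlier arcs and all other intersection points. Each resulting circle lifts to the universal cover and hence bounds an immersed disk, which boundary twists turn into a framed Whitney disk. Every new intersection point lies on a new disk and so has order at least $n+1$.
\end{proof}

The next observation is also used in \cite{ST2}.

\begin{lem}\label{lem:finger}
If $|U|+|V|<n$, a finger move adds to $\cW$ a new Whitney disk of type $(U,V)$ without changing the unpaired points.
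\end{lem}

\begin{proof}
Project a path from $U$ to $V$ to $X$. By general position it becomes an embedded arc whose interior misses $\cW$. The finger move along this arc creates two points, paired by a small framed embedded Whitney disk whose interior misses the tower. The move is a regular homotopy rel boundary, so it preserves all framings.
\end{proof}

By iteration, every rooted tree of order at most $n$ is $t(U)$ for some $U$ after finger moves.

\subsection{Braiding Whitney arcs}
Let $r$ be $2$ or $3$. Let $W_1,\dots,W_r$ be Whitney disks, distinct in $X$ and taken with either orientation, of types $(V,U_1),\dots,(V,U_r)$. Let $z_i\in V$ be the positive end of the first arc of $W_i$.

Join the $z_i$ by an embedded star in $V$ which otherwise misses all Whitney arcs and intersection points, and thicken the star to a disk $D$. We view $D$ as a round disk with the $z_i$ equally spaced around its center, so that the first arc of $W_i$ meets $D$ in the radial segment $\alpha_i$ from $z_i$ to $\partial D$. A thin tubular neighborhood $D\times D^2\subset X$ meets the tower exactly in
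\[
D\times0\subset V,\qquad z_i\times D^2\subset U_i,\qquad \alpha_i\times\rho_i\subset W_i ,
\]
where the $\rho_i$ are radii of $D^2$. As the $\alpha_i$ are disjoint, we can choose the trivialization so that the $\rho_i$ are distinct. Orient $D$ like $V$ and $D\times D^2$ like $X$. Because the $z_i$ are positive, the orientations of $U_i$ and $W_i$ in this model are given by the same rule for all $i$.

\begin{lem}\label{lem:braid}
Let $\beta$ be a pure braid on the points $z_1,\dots,z_r$. For each $i$, let $\gamma^i\subset D\times[0,1]$ be a representative of $\beta$ whose $i$th strand is vertical. Then each strip $\alpha_i\times\rho_i$ can be replaced by a new strip in the slice $D\times\rho_i$ so that:
\begin{enumerate}
\item the $W_i$ remain framed Whitney disks of the same types, and all Whitney circles remain disjointly embedded;
\item a diffeomorphism $D\times\rho_i\cong D\times[0,1]$ takes the new strip to $\alpha_i\times[0,1]$ and each $z_j\times\rho_i$ to the $j$th strand of $\gamma^i$.
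\end{enumerate}
\end{lem}

\begin{proof}
Extend $\gamma^i$ to an isotopy $g^i_t$ of $D$ rel boundary, with $g^i_0$ the identity. Since the $\gamma^i$ represent the same braid, the maps $g^i_1$ are isotopic rel $\partial D$ and the $z_j$. Appending these isotopies, we may assume that $g^i_1=g$ for all $i$. We also take $g^i_t$ to be independent of $t$ near $0$ and $1$. Define a diffeomorphism of $D\times D^2$ by
\[
\Phi_i(z,w)=\bigl(g^i_{1-|w|}(z),\,w\bigr),
\]
and let the new strip be $\Phi_i^{-1}(\alpha_i\times\rho_i)$.

The map $\Phi_i$ is the identity near the boundary and preserves the two sheets $D\times0$ and $z_i\times D^2$ to which the strip is attached. It therefore carries along the Whitney section and its extension over $W_i$, so the new disk is framed. The new arcs $g^{-1}(\alpha_i)$ in $D$ are disjoint, and no other arcs have moved. This proves (i). For (ii), use $\Phi_i$ and the coordinate $t=1-|w|$.
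\end{proof}

The slices meet only in $D\times0$, so the new strips are disjoint. Hence the new intersection points are exactly these: one point of $W_i\cap U_j$ for each time the $j$th strand of $\gamma^i$ crosses $\alpha_i$. Its sign is $\delta$ if the strand passes counterclockwise around $z_i$ and $-\delta$ otherwise, where $\delta=\pm1$ does not depend on $i$ or $j$.

\subsection{Two strands and three strands}

\begin{lem}\label{lem:two}
Let $W$ and $W'$ be Whitney disks, distinct in $X$ and taken with either orientation, of types $(U,V)$ and $(V,S)$, where $|U|+|V|+|S|=n-1$. Modifying $W$ and $W'$, without changing their types, we can add either of $\pm(W\cdot S-U\cdot W')$ to $\Lambda(\cW)$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:braid} to $W_1=-W$ and $W_2=W'$, so that $U_1=U$ and $U_2=S$. Let $\beta$ be the full twist. It is represented by moving $z_2$ once counterclockwise around $z_1$, and also by moving $z_1$ once counterclockwise around $z_2$. Two points are created, both of order $n$, and they contribute
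\[
\delta(W_1\cdot U_2+W_2\cdot U_1)=-\delta(W\cdot S-U\cdot W').
\]
The inverse braid gives the other sign.
\end{proof}

\begin{lem}\label{lem:three}
After finger moves, $\cW$ can be modified to an order $n$ tower in which $\widehat\tau_n$ has changed by any prescribed relator \eqref{eq:IHX}, with either sign.
\end{lem}

\begin{proof}
Use Lemma~\ref{lem:finger} to obtain surfaces $V,U_1,U_2,U_3$ with trees $J_0,J_1,J_2,J_3$, and then new disks $W_i$ of type $(V,U_i)$.

Let $a,b,c$ be the counterclockwise full twists along the sides $z_1z_2$, $z_2z_3$, $z_3z_1$ of the triangle in $D$. Their product in one of the two cyclic orders is the full twist on three strands, which is central. Renumbering changes \eqref{eq:IHX} at most by a sign, so we may assume that $abc$ is central. Eliminating $a$, or $b$, from the first word below gives
\[
\beta:=aba^{-1}b^{-1}=c^{-1}bcb^{-1}=c^{-1}a^{-1}ca .
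\]
We take these three words as $\gamma^1,\gamma^2,\gamma^3$, in the following way. For cyclic $(i,j,k)$, only $z_j$ moves in $\gamma^i$. It runs along the sides of the triangle, following a loop $x$ around $z_i$ and a loop $y$ around $z_k$. Thus $(x,y)$ is $(a,b)$, $(b,c)$, $(c,a)$ in turn, and the words read
\begin{equation}\label{eq:words}
xyx^{-1}y^{-1},\qquad y^{-1}xyx^{-1},\qquad x^{-1}y^{-1}xy .
\end{equation}

The loop $x$ crosses $\alpha_i$ once, at a point $q$, and $y$ misses $\alpha_i$. So Lemma~\ref{lem:braid} creates just two points on $W_i$, both in $U_j$ and of opposite signs. Between the two crossings $z_j$ traces a lasso from $q$ around $z_k$. After a small homotopy this lasso is the boundary of an embedded disk $E\subset D$ which contains $z_k$ and meets $\alpha_i$ only in a corner at $q$.

Identify $E$ with a convex region, and at each time between the crossings draw the chord from $q$ to the moving point. In $D\times[0,1]\cong D\times\rho_i$ these chords sweep out an embedded Whitney disk $Z_i$ pairing the two new points. It is framed, because the normal direction of the slice is normal to $Z_i$ and $W_i$ and tangent to $U_j$. Its interior meets the tower in a single point, on the vertical strand $z_k\times[0,1]\subset U_k$. The three disks $Z_i$ lie in different slices, away from $D\times0$, so adding them gives a tower of order $n$.

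Orient $Z_i$ to have type $(W_i,U_j)$. Its interior point has tree $\langle((J_0,J_i),J_j),J_k\rangle$. The sign of this point is determined, by a rule independent of $i$, by the direction in which the $j$th strand winds around $z_k$ when followed from the crossing in $x$ to the crossing in $x^{-1}$. This direction is counterclockwise for all three words \eqref{eq:words}; the third has to be read backwards. So the three signs agree, and $\widehat\tau_n$ changes by $\pm$\eqref{eq:IHX}. For $\beta^{-1}$ and the inverse words all three directions are clockwise, which gives the other sign.
\end{proof}

\subsection{From trees to surfaces}

\begin{lem}\label{lem:algebra}
If $\widehat\tau_n(\cW)=0$, then finitely many applications of Lemmas~\ref{lem:finger} and~\ref{lem:two} achieve $\Lambda(\cW)=0$.
\end{lem}

\begin{proof}
Enlarge the list of surfaces by formal Whitney disks, infinitely many of each type $(U,V)$ with $|U|+|V|<n$. Do this $\pi$--equivariantly and order by order, so that $U$ and $V$ may themselves be formal. Form $P$ from the enlarged list, and let $Q$ be its quotient by the relations
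\begin{equation}\label{eq:rel}
W\cdot S=U\cdot W'
\end{equation}
for all $W,W'$ as in Lemma~\ref{lem:two}.

It suffices to show that $\Lambda(\cW)$ vanishes in $Q$. For then $\Lambda(\cW)$ is a finite signed sum of relators. Lemma~\ref{lem:finger} creates the finitely many formal disks involved, together with those beneath them, and Lemma~\ref{lem:two} subtracts the relators one at a time.

For $|U|+|V|+|S|=n-1$, let $\{U,V,S\}\in Q$ be the class of $W\cdot S$, where $W$ has type $(U,V)$. This does not depend on $W$, since \eqref{eq:rel} compares any two choices with the same unused $W'$. By \eqref{eq:rel}, and by reversing the orientation of $W$,
\begin{equation}\label{eq:triple}
\{U,V,S\}=\{V,S,U\}=-\{V,U,S\}.
\end{equation}

We claim that $t(U)=t(U')$ implies $U\cdot S=U'\cdot S$ in $Q$ for all $S$. If $|U|=0$, then $U=U'$. Otherwise $U$ and $U'$ have types $(U_1,U_2)$ and $(U_1',U_2')$ with $t(U_i)=t(U_i')$. Choose $W'$ of type $(U_2,S)$. By induction on the order,
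\[
U\cdot S=\{U_1,U_2,S\}=U_1\cdot W'=U_1'\cdot W'=\{U_1',U_2,S\}.
\]
By cyclic symmetry the same argument replaces $U_2$ by $U_2'$, and $\{U_1',U_2',S\}=U'\cdot S$. This proves the claim.

So the class of $U\cdot S$ depends only on the tree $\langle t(U),t(S)\rangle$ with the joining edge marked. The first equation in \eqref{eq:triple} moves the mark across a trivalent vertex, so the mark is irrelevant. The second is then the AS relation at an arbitrary vertex. Every tree occurs, and therefore $\langle t(U),t(S)\rangle\mapsto U\cdot S$ defines a homomorphism $\widehat\cT_n\to Q$. It takes $\widehat\tau_n(\cW)=0$ to $\Lambda(\cW)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:raise}]
Since $\tau_n(\cW)=0$, the element $\widehat\tau_n(\cW)$ is a finite signed sum of relators \eqref{eq:IHX}. Remove them by Lemma~\ref{lem:three}, and then apply Lemmas~\ref{lem:algebra} and~\ref{lem:pair}. The $A_i$ have changed only by finger moves.
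\end{proof}

\section{Proof of Theorem~\ref{thm:K}}\label{sec:K}

This section is independent of the previous one. Put $Y=D^4\smallsetminus\cW$ and $G=\pi_1Y$. We compute the longitudes of $L$ in $G/G_{n+2}$, and then check that this group is $F/F_{n+2}$.

Let $\Sigma$ be the union of the Whitney circles and all unpaired points. For each surface $U$, the set $U^\circ=U\smallsetminus\Sigma$ is a connected embedded planar surface. It has one \emph{hole} for each Whitney arc in the interior of $U$ and one for each passage of $U$ through an unpaired point.

As $U$ is an immersed disk, its normal bundle has a trivialization, unique up to homotopy. We use it to push loops in $U^\circ$ into $Y$. Let $\ell_U$ be the push-off of a loop parallel to $\partial U$. With suitable whiskers, $\ell_U$ is the product of the loops around the holes, and $\ell_{A_i}$ is the $i$th longitude of $L$. Let $m_U$ be a meridian of $U$, the boundary of a small disk meeting $U$ positively. All meridians of $U$ are conjugate.

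\subsection{The longitudes}

\begin{lem}\label{lem:local}
The following hold in $G$, each for a suitable choice of whiskers.
\begin{enumerate}
\item The loop in $U^\circ$ around an unpaired point $p\in U\cap S$ is $m_S^{\e_p}$.
\item If $W$ has type $(U,V)$, then $m_W=[m_U,m_V]$.
\item For such $W$, the loop in $U^\circ$ around the first arc is $[m_V,\ell_W]$, and the loop in $V^\circ$ around the second arc is $[m_U,\ell_W^{-1}]$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is immediate.

Part (ii) is the familiar Clifford torus relation. Near the positive point of $W$ take coordinates with $U=\mathbb{C}\times0$, $V=0\times\mathbb{C}$ and $W=[0,\infty)\times[0,\infty)$, all with their standard orientations. The torus $|z|=|w|=1$ meets the tower only at $(1,1)\in W$. If it is oriented by the ordered pair $(m_U,m_V)$ of its circle factors, this intersection is positive. The boundary of the punctured torus gives (ii).

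For (iii), write $\partial W=uv$ with $u\subset U$ and $v\subset V$. Take the Whitney section which is normal to $U$ along $u$ and tangent to $V$ along $v$. Since $W$ is framed, this section pushes $W$ to a parallel disk, with boundary $u'v'$ and $v'\subset V$. The loop $u'v'$, moved slightly into the parallel disk, is $\ell_W$.

The same section pushes a disk neighborhood of $u$ in $U$ to a disk $\Delta\supset u'$ whose boundary is the loop we want. The tower meets $\Delta$ only in the two ends of $u'$, which lie on $V$; the initial one is positive and the final one negative. If $m_V$ is the meridian at the initial point, then sliding along $v'$ shows that the meridian at the final point is $v'm_Vv'^{-1}$. Hence
\[
\partial\Delta=m_V\cdot u'\,(v'm_V^{-1}v'^{-1})\,u'^{-1}=[m_V,\ell_W].
\]
For the second arc, apply this to $-W$.
\end{proof}

Conjugation acts trivially on the Lie ring $\bigoplus_kG_k/G_{k+1}$, so whiskers no longer matter there. We evaluate brackets in this ring by sending $x_i$ to $m_{A_i}$.

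\begin{lem}\label{lem:long}
For each surface $U$, the meridian $m_U$ lies in $G_{|U|+1}$ and every loop in $U^\circ$ pushes off into $G_{n+1-|U|}$. The class of $\ell_{A_i}$ in $G_{n+1}/G_{n+2}$ is $\eta_i(\tau_n(\cW))$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:local}(ii) and upward induction on the order, $m_U$ lies in $G_{|U|+1}$ and has class $t(U)$.

For loops in $U^\circ$ we use downward induction, and it is enough to treat the holes. An unpaired point of $U\cap S$ has $|S|\geq n-|U|$, so $m_S\in G_{n+1-|U|}$. An arc of a disk $W$ which pairs points of $U\cap V$ gives an element of
\[
[G_{|V|+1},G_{n+1-|W|}]\subset G_{n+1-|U|},
\]
because $|W|=|U|+|V|+1$.

Summing over the holes now gives the recursion
\[
\ell_U=\sum_{p\in U\cap S}\e_p\,t(S)
+\sum_{W\text{ of type }(U,V)}[t(V),\ell_W]
+\sum_{W\text{ of type }(V,U)}[\ell_W,t(V)]
\]
in $G_{n+1-|U|}/G_{n+2-|U|}$. Here $S$ and $V$ vary, and the first sum is over the passages of $U$ through points of order exactly $n$.

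Start from $U=A_i$ and substitute repeatedly. We get one term for each way of climbing from $A_i$ across Whitney arcs, into disks of increasing order, and stopping at an order $n$ point $p$. These climbs are exactly the paths in $t_p$ from a leaf $v$ labelled $i$ to the point where the two roots were joined. By \eqref{eq:reroot}, each substitution moves the root of $t_p$ across one vertex of this path. So the term is $\e_p(t_p)_v$, and the total is $\eta_i(\tau_n(\cW))$.
\end{proof}

\subsection{The complement of the tower}

\begin{lem}\label{lem:hom}
The group $H_1(Y)$ is free abelian on the $m_{A_i}$. The group $H_2(Y)$ is generated by the tori swept out by $m_U$ along loops in $U^\circ$, as $U$ ranges over the surfaces of $\cW$.
\end{lem}

\begin{proof}
Let $M=D^4\smallsetminus\Sigma$. Since $\Sigma$ is a disjoint union of circles and points, $H_1(M)=0$ and $H_2(M)$ is free on the linking spheres of the Whitney circles. The union $N$ of the $U^\circ$ is an oriented surface, closed as a subset of $M$, with complement $Y$. By the Thom isomorphism the sequence of the pair $(M,Y)$ reads
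\[
H_1(N)\to H_2(Y)\to H_2(M)\xrightarrow{\ \iota\ }H_0(N)\to H_1(Y)\to0 .
\]
The first map takes a loop to its torus of meridians, and $\iota$ counts intersections with each $U^\circ$.

Place the linking sphere of $\partial W$ at the middle of the first arc. It meets $W^\circ$ once, and it meets the surface containing the arc twice with opposite signs. So $\iota$ takes it to $\pm[W^\circ]$. Thus $\iota$ is injective and its cokernel is free on the $[A_i^\circ]$, which proves both statements.
\end{proof}

\begin{lem}\label{lem:lift}
The map $F/F_{n+2}\to G/G_{n+2}$ sending $x_i$ to $m_{A_i}$ is injective.
\end{lem}

\begin{proof}
We lift $G\to H_1(Y)=F/F_2$ through the central extensions
\[
\sL_k\to F/F_{k+1}\to F/F_k,\qquad k=2,\dots,n+1 .
\]
At each step the obstruction lies in $H^2(Y;\sL_k)$, which equals $\operatorname{Hom}(H_2(Y),\sL_k)$ because $H_1(Y)$ is free. Its value on a torus is, up to sign, the commutator of lifts to $F/F_{k+1}$ of the images of the two generating loops. For the tori of Lemma~\ref{lem:hom}, Lemma~\ref{lem:long} lets us choose these lifts in the images of $F_{|U|+1}$ and $F_{n+1-|U|}$. Their commutator comes from $F_{n+2}\subset F_{k+1}$, so the obstruction vanishes.

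We obtain a composite $F/F_{n+2}\to G/G_{n+2}\to F/F_{n+2}$ which induces the identity on $\sL_1$. It therefore induces the identity on each $\sL_k$ with $k\leq n+1$, and so it is injective.
\end{proof}

\subsection{The Kontsevich integral}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
Choose meridians of $L$ as the $m_{A_i}$, and consider
\[
F/F_{n+2}\to\Gamma/\Gamma_{n+2}\to G/G_{n+2}.
\]
These are maps of nilpotent groups which are onto on abelianizations, so both are onto. Their composite is injective by Lemma~\ref{lem:lift}, so both are isomorphisms. Lemma~\ref{lem:long} now says that the longitudes of $L$ lie in $\Gamma_{n+1}$ and that
\[
\mu_n(L)=\eta(\tau_n(\cW)).
\]
By \eqref{eq:HM} and the rational injectivity of $\eta$, we have $K_n(L)=\tau_n(\cW)$ in $\cT_n(m)\otimes\Q$. The left side does not depend on $\cW$, and gluing a concordance onto $\cW$ does not change the right side. This gives the last assertion.
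\end{proof}

\end{document}
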